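# Chains of mutations between Laurent polynomial mirrors of toric complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prince showed that the Givental–Hori–Vafa mirrors attached to two nef partitions of a toric complete intersection are related by a volume preserving birational map. We give a closed formula for such a map and factor it, on the mirrors themselves, into elementary mutations. The potential is a Laurent polynomial at every step, and the number of steps is bounded in terms of the codimension alone. We then let the ambient toric variety vary, and prove that two such Laurent polynomials with Kähler parameters are joined by mutations if and only if they have the same period.

## 1. Introduction

### 1.1. Setting

Let $N$ be a lattice with dual $M$. Let $v_1,\dots,v_R\in N$ span $N_{\mathbb Q}$ and satisfy a linear relation with all coefficients positive. The ray generators of any complete fan are an example.

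Let $\Omega$ be a free abelian group of finite rank, possibly trivial, whose elements are monomials in some parameters. Put
$$\Gamma_0=\Omega\times\{z^v:v\in N\},\qquad \mathcal F=\operatorname{Frac}\mathbb C[\Gamma_0],\qquad x_r=a_rz^{v_r}\quad(a_r\in\Omega).$$
We view $M$ as the group of homomorphisms $\Gamma_0\to\mathbb Z$ vanishing on $\Omega$. For a group $\Gamma$ of monomials, $\mathbb N[\Gamma]$ denotes the Laurent polynomials with non-negative integer coefficients. We write $u(H)=p$, or $u(H)\ge0$, if this holds on every monomial of $H$.

Let $I=\{1,\dots,c\}$ and $\bar I=I\cup\{\infty\}$. An *order* is a total order on $\bar I$ with $\infty$ last. A partition $S=(S_i)_{i\in\bar I}$ of $\{1,\dots,R\}$ into non-empty parts gives
$$G_i=\sum_{r\in S_i}x_r,\qquad W=\sum_{i\in\bar I}G_i .$$
The Givental–Hori–Vafa mirror is $\breve X=\{G_1=\dots=G_c=1\}$, with potential $G_\infty=W-c$.

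Two partitions $S,S'$ are *equivalent* if there are $w_i\in M$, for $i\in\bar I$, with
$$w_i(x_r)=\mathbf 1_{S_i}(r)-\mathbf 1_{S'_i}(r)\quad\text{for all }r.$$
For a fan, this says that the two partitions represent the same divisor classes.

An *amenable collection* [DH] for $S$ consists of an order $<$ and $u_1,\dots,u_c\in M$ such that
$$u_i(G_j)=0\ \ (j<i),\qquad u_i(G_i)=-1,\qquad u_i(G_j)\ge0\ \ (j>i).\tag{1}$$
Put $K=\bigcap_i\ker u_i\subset\Gamma_0$. The monomials in $K$ give birational coordinates on $\breve X$, in which the potential is a Laurent polynomial $f\in\mathbb N[K]$ (see [DH], or Lemma 1 below). The Przyjalkowski method [CKP, §5] is a special case in which (1) holds for every order.

A *mutation* [ACGK] is a substitution $\gamma\mapsto\gamma F^{w(\gamma)}$, where $w:K\to\mathbb Z$ vanishes on $\Omega$ and $0\ne F\in\mathbb N[\ker w]$. We say that $f\in\mathbb N[K]$ and $f'\in\mathbb N[K']$ are *joined by $\ell$ mutations* if there are $f=f_0,f_1,\dots,f_\ell\in\mathbb N[K]$, each obtained from the previous one by a mutation, and an isomorphism $K\to K'$ that fixes $\Omega$ and takes $f_\ell$ to $f'$. Such a chain can be specialised to any positive real values of the parameters, or to general complex values.

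### 1.2. Previous results

Doran and Harder [DH, Theorem 2.24] compared amenable collections for a fixed partition. Prince [Pr, Theorem 1.1] constructed, for equivalent nef partitions, a volume preserving birational map of the ambient torus that fixes $W$ and takes $G_i$ to $G_i'$. He deduced that $f$ and $f'$ are related by a volume preserving birational map. This is the strongest general comparison I know of. It is the one used in 2026 by Przyjalkowski and Shramov [PS, Remark 1.5]. Birationality in the Calabi–Yau setting is due to Li [Li] and Clarke [Cl].

In [Pr], "mutation equivalent" means only that such a birational map exists. The mutations used there act on the ambient torus, which has $c$ more variables than $f$. Being joined by mutations is a more demanding condition. It is the one needed to mutate Newton polytopes [ACGK] and to apply Ilten's deformations [Il]. There is no general factorisation theorem that supplies it; see [LZ] for non-generation results in dimension at least four. Kasprzyk and Przyjalkowski [KP, §6] conjecture that any two mirror partners of a Fano variety are connected by a sequence of mutations.

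### 1.3. New results

Given equivalent partitions $S,S'$, put
$$A_{ij}=\sum_{r\in S_i\cap S'_j}x_r,\qquad \Theta=\bigcap_i\ker w_i\subset\Gamma_0 .$$
Form the directed graph on $\bar I$ with an arrow $i\to j$ whenever $A_{ij}\neq0$. Let
$$\tau_i=\sum_T\ \prod_{(j\to k)\in T}A_{jk},$$
where $T$ runs over the spanning trees of the component of $i$ that are directed away from $i$. Let $\omega$ be the logarithmic volume form in the variables $z$.

**Theorem A.** *Let $S,S'$ be equivalent partitions.*

1. *There is a unique $\mathbb C$-automorphism $\varphi$ of $\mathcal F$ that fixes $\Theta$ pointwise and satisfies $\varphi(G_i)=G'_i$ for all $i\in\bar I$. It fixes $W$, takes $\omega$ to $\pm\omega$, and is given by*
$$\varphi(\gamma)=\gamma\prod_{i\in\bar I}\tau_i^{-w_i(\gamma)}\qquad(\gamma\in\Gamma_0).$$
2. *Let $(u,<)$ and $(u',<')$ be any amenable collections for $S$ and $S'$. Let $\nu\le\binom c2$ be the number of pairs on which the two orders disagree. In the coordinates $(K;G_1,\dots,G_c)$ and $(K';G'_1,\dots,G'_c)$, the map $\varphi$ is a composition of at most $3c+\nu$ mutations and a monomial isomorphism. Each mutation fixes $G_1,\dots,G_c$. At every stage $G_\infty$ is a Laurent polynomial with non-negative integer coefficients.*
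3. *The Laurent polynomials $f$ and $f'$ are joined by at most $3c+\nu$ mutations.*

The existence statement in (1) is essentially Prince's theorem. The sign is omitted in [Pr], but it cannot always be removed: for $(\mathbb P^1,\mathcal O(1))$ the map must be $z\mapsto z^{-1}$. The main improvement is (2) and (3), which need no smoothness, nefness or Fano hypothesis. In particular, $3c$ mutations suffice for the Przyjalkowski method, and so for the nice nef partitions of weighted complete intersections in [PS].

Next we vary the ambient space. Fix a lattice $\mathbb L$ of curve classes. Let $D_1,\dots,D_R$ generate $\mathbb L^\vee$, and suppose that they are all positive on some $d_0\in\mathbb L$. They embed $\mathbb L$ in $\mathbb Z^R$. Take $N=\mathbb Z^R/\mathbb L$, let $\Gamma_0$ be freely generated by $x_1,\dots,x_R$, and put
$$q^d=\prod_r x_r^{D_r\cdot d},\qquad\Omega=\{q^d:d\in\mathbb L\}.$$
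After choosing a splitting, this is the setting of §1.1 with all Kähler parameters present.

A *presentation* $\mathcal P$ over $\mathbb L$ consists of such classes $D_r$, a partition and an amenable collection. Put
$$L_i=\sum_{r\in S_i}D_r\ \ (i\in I),\qquad \Lambda=\sum_{r\in S_\infty}D_r,\qquad [\mathcal P]=\sum_r[D_r]-\sum_{i\in I}[L_i].$$
Here $[\mathcal P]$ lies in the free abelian group on the set $\mathbb L^\vee$. The *period* of $f$ is
$$\Pi_f=\sum_{k\ge0}\frac{[f^k]_\Omega}{k!},$$
where $[\ \cdot\ ]_\Omega$ is the constant term, that is, the part supported on $\Omega$.

**Theorem B.** *Let $\mathcal P,\mathcal P'$ be presentations over $\mathbb L$, possibly with different $R$ and $c$. The following are equivalent:*

1. *$f$ and $f'$ are joined by mutations;*
2. *$\Pi_f=\Pi_{f'}$;*
3. *$[\mathcal P]=[\mathcal P']$.*

Finally, take Prince's geometric hypotheses. Thus $Y$ is a toric Fano manifold with toric divisors $D_r$ and a nef partition, the $L_i$ are nef, $\Lambda$ is ample, and $X\subset Y$ is a smooth complete intersection of sections of the $L_i$. Amenable collections then exist (§6). If restriction $\operatorname{Pic}Y\to\operatorname{Pic}X$ is an isomorphism, each amenable collection gives a presentation over $(\operatorname{Pic}X)^\vee$. We call it a *smooth presentation of $X$*.

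Call $d\in\mathbb L$ a *linear class* of the presentation if $\Lambda\cdot d=1$, all $D_r\cdot d\ge0$, and all $L_i\cdot d\le1$.

**Theorem C.** *The Laurent polynomials of two smooth presentations of $X$, in possibly different toric manifolds, are joined by mutations if and only if the presentations have the same linear classes. In particular, if $X$ has Fano index at least $2$, the mutation class depends only on $X$.*

Theorems B and C prove the version with Kähler parameters of the conjecture in [KP] for these mirrors. They do not address arbitrary mirror partners.

## 2. Charts and frames

A *chart* is a subgroup $\Gamma\subset\mathcal F^\times$ that contains $\Omega$ as a direct summand and has a basis of algebraically independent elements generating $\mathcal F$ over $\mathbb C$. A *weight* on $\Gamma$ is a homomorphism $\Gamma\to\mathbb Z$ vanishing on $\Omega$.

If $w$ is a weight and $0\ne F\in\mathbb N[\ker w]$, then $\{\gamma F^{w(\gamma)}:\gamma\in\Gamma\}$ is again a chart, called a *mutation* of $\Gamma$. This relation is symmetric. The two charts have the same logarithmic volume form relative to $\Omega$, up to sign. If $0\neq P\in\mathbb N[\Gamma]$ and $w(P)=1$, then $\ker w\times\langle P\rangle$ is a mutation of $\Gamma$: take $F=P/m$ for a monomial $m$ of $P$.

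Fix the functions $G_i$. A *frame* on a chart $\Gamma$, for a given order, is a tuple of weights $u=(u_i)_{i\in I}$ such that every $G_j$, $j\in\bar I$, lies in $\mathbb N[\Gamma]$ and (1) holds in this chart. Put
$$K_u=\bigcap_i\ker u_i,\qquad \Gamma^u=K_u\cdot\langle G_1,\dots,G_c\rangle .$$
The group $\Gamma^u$ does not depend on the order. We abbreviate $\langle G_1,\dots,G_c\rangle$ to $\langle G\rangle$.

**Lemma 1.** *Let $u$ be a frame on $\Gamma$.*

*(a) Let $J\subset I$ be an initial segment, and let $H\in\mathbb N[\Gamma]$ satisfy $u_i(H)\ge0$ for $i\in J$. Then $H$ is a sum of terms $\gamma\prod_{i\in J}G_i^{-e_i}$, where $\gamma\in\Gamma$ and $u_i(\gamma)=0$ for $i\in J$. Moreover, if a weight $w$ has $w(G_i)=0$ for $i\in J$ and $w(H)=p$, then $w(\gamma)=p$ in every term.*

*(b) $\Gamma^u=K_u\times\langle G\rangle$ is a chart in which $G_1,\dots,G_c$ are part of a basis, and $G_\infty\in\mathbb N[\Gamma^u]$.*

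By (1), every $u_l$ with $l\notin J$ satisfies the condition $w(G_i)=0$ for $i\in J$.

*Proof.* (a) Run through $J$ in decreasing order. At step $i$, replace each current monomial $\gamma$ by $(\gamma G_i^e)G_i^{-e}$, where $e=u_i(\gamma)\ge0$, and expand the bracket in $\mathbb N[\Gamma]$. The new monomials have $u_i=0$. By (1), $u_l$ is unchanged for $l>i$ and does not decrease for $l<i$. The weight $w$ is unchanged.

(b) Apply (a) to $G_k$ with $J=\{i:i<k\}$, and let $n_k$ be one of the resulting $\gamma$. All these $\gamma$ satisfy $u_i(\gamma)=-\delta_{ik}$ for all $i$. Hence
$$\Gamma=K_u\times\langle n_1,\dots,n_c\rangle,\qquad G_k/n_k\in\mathbb N[K_u\langle G_i:i<k\rangle].$$
So replacing $n_k$ by $G_k$, in increasing order of $k$, is a sequence of mutations. The last claim is (a) with $J=I$. ∎

For $\Gamma=\Gamma_0$, the polynomial $f$ is obtained by expanding $G_\infty$ in $\Gamma_0^u$ and setting $G_1=\dots=G_c=1$.

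Call two charts containing $\langle G\rangle$ *adjacent* if they differ by a mutation whose weight vanishes on $\langle G\rangle$. The next two lemmas produce adjacent charts.

**Lemma 2.** *Let $u,u'$ be frames on $\Gamma$ for the same order, with $u_i=u'_i$ for $i\ne k$. Then $\Gamma^u$ and $\Gamma^{u'}$ are adjacent.*

*Proof.* Write $G_k=n_kF$ as in the proof of Lemma 1(b). Lemma 1(a) with $w=u'_k$ gives $u'_k(n_k)=-1$ and $F\in\mathbb N[(K_u\cap\ker u'_k)\langle G\rangle]$. Therefore
$$K_{u'}=\{\gamma n_k^{u'_k(\gamma)}:\gamma\in K_u\}.$$
Since $n_k=G_k/F$, we get $\Gamma^{u'}=\{\gamma F^{-u'_k(\gamma)}:\gamma\in K_u\}\cdot\langle G\rangle$. This is the mutation of $\Gamma^u$ with factor $F$ and weight equal to $-u'_k$ on $K_u$ and $0$ on $\langle G\rangle$. ∎

**Lemma 3.** *Let $u$ be a frame on $\Gamma$, let $J\subset I$ be an initial segment, and let $w$ be a weight. Let $0\ne P\in\mathbb N[\Gamma]$ satisfy $w(P)=1$. Suppose that, for some integers $p_i$,*
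$$w(G_i)=0\ \text{ and }\ u_i(P)\ge0\quad(i\in J),\qquad u_i(P)=p_i\quad(i\in I\setminus J).$$
*On $\bar\Gamma=\ker w\times\langle P\rangle$ define $\bar u_i$ to agree with $u_i$ on $\ker w$, with $\bar u_i(P)=0$ for $i\in J$ and $\bar u_i(P)=p_i$ otherwise. Then $K_{\bar u}\cdot\langle G\rangle$ is a chart adjacent to $\Gamma^u$.*

*Proof.* Apply Lemma 1(a) to $P$. Every resulting $\gamma$ has $w(\gamma)=1$ and $u_i(\gamma)=\bar u_i(P)$ for all $i$. Let $m$ be one of them. Then
$$F=P/m\in\mathbb N[(K_u\cap\ker w)\langle G\rangle].$$
The map $\gamma\mapsto\gamma F^{w(\gamma)}$ fixes $\ker w$ and sends $m$ to $P$. It is therefore an isomorphism $\Gamma\to\bar\Gamma$ carrying $u$ to $\bar u$. Thus $K_{\bar u}=\{\gamma F^{w(\gamma)}:\gamma\in K_u\}$. The required mutation has factor $F$ and weight equal to $w$ on $K_u$ and $0$ on $\langle G\rangle$. ∎

## 3. Gaussian elimination and the map $\varphi$

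The charts in this section come from Prince's ambient mutations [Pr, §3], which we recast as Gaussian elimination. The use of kernel vectors in the formula for $\varphi$ follows the idea of Li and Clarke.

The matrix $A$ has row sums $G_i$ and column sums $G'_j$, and
$$w_l(A_{ij})=\delta_{li}-\delta_{lj}.\tag{2}$$
It follows that $\sum_{i\in C}w_i=0$ for every component $C$ of the graph.

Every component is strongly connected. To see this, take a relation $\sum d_rv_r=0$ with all $d_r>0$, and give the arrow $i\to j$ the flow $\sum_{r\in S_i\cap S'_j}d_r>0$. Applying $w_i$ to the relation shows that the flow is conserved at $i$. So every arrow lies on a directed cycle.

Fix an order $\prec$, and call the last vertex of each component its *root*. For initial segments $J\subset I$ we define matrices $A^J$ indexed by $\bar I\setminus J$, starting from $A^\varnothing=A$. If $k$ is the first vertex outside $J$, its *pivot* is
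$$s_k=\sum_{j\succ k}A^J_{kj}.$$
For $i,j\succ k$ put
$$A^{J\cup k}_{ij}=\begin{cases}A^J_{ij}+A^J_{ik}A^J_{kj}/s_k&\text{if $k$ is not a root},\\ A^J_{ij}&\text{if $k$ is a root}.\end{cases}\tag{3}$$

**Lemma 4.** *The recursion is well defined and has the following properties.*

*(a) $A^J_{ij}$ is a sum of walk terms*
$$\frac{A_{ih_1}A_{h_1h_2}\cdots A_{h_pj}}{s_{h_1}\cdots s_{h_p}},\qquad p\ge0,\tag{4}$$
*where the $h_t$ are non-roots in $J$. For $i\ne j$, every simple path from $i$ to $j$ with interior in $J$ occurs.*

*(b) $s_k=0$ if and only if $k$ is a root.*

*(c) $\sum_jA^J_{ij}=G_i$. In particular,*
$$G_k=s_k+A^J_{kk}\qquad\text{for }J=\{h:h\prec k\}.\tag{5}$$

*(d) Put $\Theta_J=\bigcap_{i\in J}\ker w_i\subset\Gamma_0$. Then*
$$\Gamma_J=\Theta_J\times\langle s_h:h\in J\text{ not a root}\rangle$$
*is a chart in which these pivots are part of a basis. All entries of $A^J$, and all $G_i$, lie in $\mathbb N[\Gamma_J]$.*

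*Proof.* We use induction on $J$. Let $k$ be the next vertex.

If $k$ is a root, no later vertex lies in its component. By (a), the off-diagonal entries in row $k$ and column $k$ of $A^J$ vanish, so $s_k=0$.

If $k$ is not a root, follow a simple path from $k$ to its root and stop at the first vertex $j\succ k$. By (a), this path contributes to $s_k$. Thus $s_k$ is a non-empty sum of subtraction-free expressions in the $x_r$, and so is non-zero. This proves (b).

Statement (a) passes to $J\cup k$ by (3), because a simple path either avoids $k$ or splits at $k$. Statement (c) passes to $J\cup k$ by summing (3) over $j\succ k$.

For (d), the numerator of (4) lies in $\mathbb N[\Theta_J]$ by (2), and it lies in $\mathbb N[\Theta]$ when $i=j$. With (c), this gives the membership claims. If $k$ is a root, then $w_k$ vanishes on $\Theta_J$, so $\Gamma_{J\cup k}=\Gamma_J$. Otherwise, extend $w_k|_{\Theta_J}$ to $\Gamma_J$ by zero on the pivots $s_h$, $h\in J$. Then $w_k(s_k)=1$ by (2), so
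$$\Gamma_{J\cup k}=\ker w_k\times\langle s_k\rangle\tag{6}$$
is a mutation of $\Gamma_J$. ∎

Write $\Gamma_\prec=\Theta\times\langle s_h:h\text{ not a root}\rangle$ for the final chart.

**Proof of Theorem A(1).** Exchanging $S$ and $S'$ transposes $A$. It does not change $\Theta$ or the roots. It produces pivots $s'_h$ and a chart $\Gamma'_\prec$. Let $\varphi$ be the automorphism of $\mathcal F$ that fixes $\Theta$ and sends $s_h$ to $s'_h$.

If the pivots in (3) are treated as indeterminates, the recursion commutes with transposition. Its diagonal entries are Laurent polynomials in these indeterminates with coefficients in $\mathbb N[\Theta]$. So by (5), the expression of $G_k$ in $(\Theta,s)$ equals the expression of $G'_k$ in $(\Theta,s')$. Hence $\varphi(G_k)=G'_k$ for all $k\in\bar I$, and $\varphi(W)=W$. Both charts arise from $\Gamma_0$ by mutations, so $\varphi$ takes $\omega$ to $\pm\omega$.

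Now let $\psi$ be any automorphism that fixes $\Theta$ and satisfies $\psi(G_i)=G_i'$ for all $i$. By (2), the $w_i$ identify $\Gamma_0/\Theta$ with the vectors in $\mathbb Z^{\bar I}$ that have sum zero on each component. This is a direct summand. The homomorphism $\gamma\mapsto\psi(\gamma)/\gamma$ therefore has the form $\prod_i t_i^{-w_i(\gamma)}$, with $t_i\in\mathcal F^\times$. Thus $\psi(A_{ij})=A_{ij}t_j/t_i$, and the conditions $\psi(G_i)=G'_i$ become
$$Qt=0,\qquad Q=\operatorname{diag}(G'_i)-A.$$

Consider the block of $Q$ belonging to one component. Its column sums are zero. By the directed matrix-tree theorem [Tu], its principal minor omitting $i$ is $\tau_i$, which is non-zero by strong connectivity. So the block has corank one, and its left kernel consists of the constant vectors. Row $i$ of its adjugate is therefore constant, equal to $\tau_i$. Hence $(\tau_i)$ spans the right kernel.

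Rescaling $t$ on a component does not change $\psi$. This proves uniqueness and the formula. In particular, $\varphi$ is independent of $\prec$. ∎

## 4. The factorisation

We prove Theorem A(2) and (3). We use the following convention. A tuple $\lambda=(\lambda_i)_{i\in I}$ of weights on $\Theta_J$, or on $\Theta$, is extended to $\Gamma_J$, or to $\Gamma_\prec$, by
$$\lambda_i(s_h)=-\delta_{ih}\tag{7}$$
on the pivots that belong to the chart. We apply this in particular to the restrictions of $u$ and $u'$.

### Step 1. From $\Gamma_0^u$ to $\Gamma_<^u$ in at most $c$ steps

Eliminate in the order $<$. We first check that $u$ is a frame on each $\Gamma_J$.

By Lemma 4, $G_j$ is a sum of walk terms that start at $j$ and have interior vertices $h_t<j$, together with $s_j$ if $j\in J$. A monomial of such a walk term has $u_i$-weight
$$u_i(x_{r_0})+\sum_{t=1}^p\big(u_i(x_{r_t})+\delta_{ih_t}\big),\qquad r_0\in S_j,\quad r_t\in S_{h_t}.$$
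By (1), each bracket is non-negative, and it vanishes if $h_t\le i$. So the weight is $-\delta_{ij}$ for $j\le i$ and is non-negative for $j>i$. By (7), the same holds for $s_j$. Thus $u$ is a frame.

Now consider the mutation (6), and apply Lemma 3 with $w=w_k$ and $P=s_k$. For $i\in J$, equation (5) expresses $G_i$ in $\Theta$ and the pivots of $J$, so $w(G_i)=0$. Also by (5), the monomials of $s_k$ in $\Gamma_J$ are among those of $G_k$. So $u_i(s_k)\ge0$ for $i\in J$, and $u_i(s_k)=-\delta_{ik}$ otherwise.

The weights $\bar u$ of Lemma 3 are exactly those prescribed by (7). Hence $\Gamma_J^u$ and $\Gamma_{J\cup k}^u$ are adjacent.

### Step 2. Mixed frames

Take a closed walk in the graph, and let $n_h$ be the number of its arrows that leave $h$. This is also the number that enter $h$. Let $\theta\in\Theta$ be a monomial in the product of the $A_{ij}$ along the walk.

Call a weight $\lambda_h$ on $\Theta$ *admissible at $h$ for $\prec$* if, for every such walk and monomial,
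$$\lambda_h(\theta)+n_h\ge0,\quad\text{with equality if the walk has no vertex}\succ h.\tag{8}$$
Admissibility persists if the set of vertices after $h$ is enlarged.

Summing (1) over the tails of the arrows shows that $u_h|_\Theta$ is admissible at $h$ for $<$. Summing the corresponding condition for $u'$ over the heads shows that $u'_h|_\Theta$ is admissible at $h$ for $<'$. This is what allows the two collections to be mixed.

Call $\lambda$ *admissible for $\prec$* if each $\lambda_h$ is admissible at $h$. Then $\lambda$ is a frame on $\Gamma_\prec$. Indeed, by (5), a monomial of $G_j$ other than $s_j$ comes from a closed walk at $j$ whose interior vertices precede $j$. By (7), its $\lambda_h$-weight is
$$\lambda_h(\theta)+n_h-\delta_{hj}.\tag{9}$$
So (8) gives (1).

### Step 3. Transposing two neighbours

Let $i\prec j$ be consecutive elements of $I$, and let $\bar\prec$ be the order with these two exchanged. Suppose that $\lambda$ is admissible for both orders. We claim that $\Gamma_\prec^\lambda$ and $\Gamma_{\bar\prec}^\lambda$ are equal or adjacent.

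Put $J=\{h:h\prec i\}$ and $B=A^J$. Write $\bar s_h$ for the pivots of $\bar\prec$. If $i$ and $j$ lie in different components, their eliminations affect different blocks, and all pivots agree. So assume that they lie in the same component.

The matrix $A^{J\cup\{i,j\}}$ is the same for both orders. If $j$ is a root for $\prec$, this is because no entry of $B$ links $\{i,j\}$ to a later vertex. Otherwise, both orders compute the Schur complement of the $\{i,j\}$ block of $\operatorname{diag}(G_h)-B$. Hence $\bar s_h=s_h$ for $h\ne i,j$.

In both cases, (3) and (5) give
$$\bar s_j=s_j+\frac{B_{ji}B_{ij}}{s_i},\qquad s_i=\bar s_i+\frac{B_{ij}B_{ji}}{\bar s_j},\qquad\text{and so}\qquad \bar s_i\bar s_j=s_is_j.\tag{10}$$
In the root case, $s_j=\bar s_i=0$.

Define a weight $w$ on $\Gamma_\prec$ by $w(s_i)=-1$, by $w(s_j)=1$ if $s_j\ne0$, and by zero on $\Theta$ and the other pivots. Put $P=\bar s_j$. The product $B_{ji}B_{ij}$ involves only $\Theta$ and the pivots of $J$. So (10) gives
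$$P\in\mathbb N[\Gamma_\prec],\qquad w(P)=1,\qquad \Gamma_{\bar\prec}=\ker w\times\langle P\rangle .$$

We check the remaining hypotheses of Lemma 3.

* For $h\in J$, we have $w(G_h)=0$ by (5).
* Since $G_j=P+B_{jj}$, the monomials of $P$ are among those of $G_j$. So $\lambda_h(P)\ge0$ for $h\in J$, and $\lambda_h(P)=-\delta_{hj}$ for $h\succeq j$.
* The closed walks occurring in $P$ lie in $J\cup\{i,j\}$, so none of their vertices follows $i$ in $\bar\prec$. Admissibility for $\bar\prec$, with (7) and (9), gives $\lambda_i(P)=0$.

Lemma 3 now applies. Its new weights satisfy $\bar\lambda_h(\bar s_j)=-\delta_{hj}$. If $\bar s_i\neq0$, then $\bar\lambda_h(\bar s_i)=-\delta_{hi}$ by (10). So they agree with (7), and the claim follows.

### Step 4. From $\Gamma_<^u$ to $\Gamma_{<'}^{u'}$ in at most $c+\nu$ steps

Start with the order $<$ and $\lambda=u|_\Theta$. Treat the elements $k\in I$ in decreasing $<'$-order, as follows.

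* Replace $\lambda_k$ by $u'_k|_\Theta$.
* Move $k$ to the right, one transposition at a time, past all the untreated elements of $I$ that follow it.

After each round, the order consists of the untreated elements in $<$-order, then the treated ones in $<'$-order, then $\infty$.

The tuple $\lambda$ is admissible at every stage. For an untreated $h$, the set of vertices after $h$ has only grown. For $h$ treated or being treated, every vertex $l>'h$ is $\infty$ or was treated earlier, and so lies after $h$.

Each replacement therefore gives an adjacent chart by Lemma 2. Each transposition gives an equal or adjacent chart by Step 3. There are $c$ replacements. The element $k$ passes exactly those $j$ with $k<j$ and $j<'k$, so there are $\nu$ transpositions.

### Step 5. Conclusion

Apply Step 1 to $S'$, $u'$ and the functions $G'_i$. It joins $K'\times\langle G'\rangle$ to $(\Gamma'_{<'})^{u'}$ in at most $c$ steps. By §3, $\varphi$ fixes $\Theta$, matches the pivots for $<'$, and sends $G_i$ to $G_i'$. So it carries $\Gamma_{<'}^{u'}$ to $(\Gamma'_{<'})^{u'}$.

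Pulling this chain back by $\varphi$ and using Steps 1 and 4, we obtain successively adjacent charts
$$K\times\langle G\rangle=\Delta_0,\ \Delta_1,\ \dots,\ \Delta_\ell=\varphi^{-1}(K'\times\langle G'\rangle),\qquad \ell\le3c+\nu .$$
By Lemma 1(b), $G_\infty\in\mathbb N[\Delta_t]$ for every $t$. Identify consecutive charts by the isomorphisms $\gamma\mapsto\gamma F^{w(\gamma)}$, which fix $\Omega\times\langle G\rangle$. The expansions of $G_\infty$ then form a chain of mutations in $\mathbb N[\Delta_0]$, and $\varphi$ restricts to a monomial isomorphism $\Delta_\ell\to K'\times\langle G'\rangle$. This proves (2).

Now set $G_1=\dots=G_c=1$. The weights descend to $\Delta_0/\langle G\rangle=K$. The factors remain non-zero because their coefficients are non-negative. The final isomorphism fixes $\Omega$ and sends $G_i$ to $G'_i$, so it descends to an isomorphism $K\to K'$. This proves (3). ∎

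## 5. Proof of Theorem B

In a presentation, we can write $u_i=m_i-\mathbf 1_{S_i}$. Here $m_i\in\mathbb N^R$ is supported on the parts after $i$, and $\sum_r m_{ir}D_r=L_i$. Conversely, any such $m_i$ define an amenable collection.

For $e\in\mathbb N^R$, put $|e|_i=\sum_{r\in S_i}e_r$. Apply the procedure of Lemma 1(a) to $G_\infty^k$. At step $i$, the exponents on the later parts have already been chosen, and we multiply by $G_i^{m_i\cdot e}$. Distinct parts use distinct variables. So the multinomial theorem gives
$$\frac{f^k}{k!}=\sum_{\substack{e\in\mathbb N^R,\ x^e\in K\\ |e|_\infty=k}}\frac{\prod_{i\in I}|e|_i!}{\prod_re_r!}\,x^e.\tag{11}$$
Let $\sigma=\{d\in\mathbb L_{\mathbb R}:D_r\cdot d\ge0\text{ for all }r\}$. Taking constant terms gives the familiar series
$$\Pi_f=\sum_{d\in\sigma\cap\mathbb L}\frac{\prod_i(L_i\cdot d)!}{\prod_r(D_r\cdot d)!}\,q^d,\tag{12}$$
in which $q^d$ comes from $k=\Lambda\cdot d$.

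**(1) ⇒ (2).** A mutation with weight $w$ preserves the $w$-grading and fixes the part of $f^k$ of degree zero. That part contains $[f^k]_\Omega$.

**(2) ⇒ (3).** Comparing supports in (12) gives $\sigma=\sigma'$. This cone is full-dimensional, and all the classes $D_r,L_i,D'_r,L'_i$ are positive on its interior.

Suppose that $[\mathcal P]-[\mathcal P']=\sum n_\delta[\delta]$ is non-zero. Choose a lattice point $d$ in the interior of $\sigma$ such that the positive integers $b_\delta=\delta\cdot d$, for $n_\delta\ne0$, are distinct. Comparing coefficients of $q^{td}$ gives $\prod_\delta((b_\delta t)!)^{n_\delta}=1$ for all $t\in\mathbb N$. Dividing consecutive values gives
$$\prod_\delta\big((b_\delta t+1)\cdots(b_\delta t+b_\delta)\big)^{n_\delta}=1 .$$
This is an identity of rational functions of $t$. If $b$ is the largest $b_\delta$, exactly one of the linear factors vanishes at $t=-1/b$. This is a contradiction.

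**(3) ⇒ (1).** We first show that every $D'_r$ lies in the monoid generated by $D_1,\dots,D_R$.

Suppose not. Choose $d'_0$ on which all $D'_r$ are positive, and a counterexample $\delta=D'_r$ with $\delta\cdot d'_0$ minimal. By minimality, $\delta$ is not a sum of two or more of the classes $D'_s$, even with repetition. So every part $S'_i$ with $L'_i=\delta$ is a single variable of class $\delta$.

No $D_s$ equals $\delta$, so the coefficient of $[\delta]$ in $[\mathcal P']=[\mathcal P]$ is at most zero. Hence these singleton parts exhaust the variables of class $\delta$. Let $S_i'$ be the last of them. Its monomial $m'_i$ has class $\delta$, so it is a single variable of class $\delta$ lying in a later part. This is impossible.

It follows that every $L'_i$ lies in the monoid generated by the $D_r$. By symmetry, every $L_i$ lies in the monoid generated by the $D'_r$.

Next we describe a stabilisation. Let $0\ne\delta=\sum m_rD_r$ with $m\in\mathbb N^R$. Add to $\mathcal P$ a variable $y$ of class $\delta$ and a new part $\{y\}$. Place this part first in the order, and give it the monomial $m$. Keep the old $m_i$. The result is a presentation with kernel
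$$\{x^ey^{m\cdot e}:x^e\in K\}.$$
Forgetting $y$ identifies this kernel with $K$ and matches the monomials $q^d$. By (11), it also identifies the two Laurent polynomials, because the two new factorials cancel.

Stabilise $\mathcal P$ by all the $L'_i$, and $\mathcal P'$ by all the $L_i$. By (3), the two results have the same multiset of classes of variables. By construction, they have the same multiset of classes of parts. After renumbering, they are equivalent partitions of one configuration, each with an amenable collection. Their orders may differ, which Theorem A(3) allows. So $f$ and $f'$ are joined by mutations. ∎

**Example.** Consider the quartic in $\mathbb P(1,1,1,1,2)$, with variables $x_1,\dots,x_4,y$. Take $S_1=\{x_1,x_2,y\}$ with monomial $x_4^4$, and $S_1'=\{x_1,\dots,x_4\}$ with monomial $y^2$. The non-trivial steps of §4 are
$$x_3+x_4(x_1+x_2+y)^4\ \longrightarrow\ (x_3+x_4)(x_1+x_2+y)^2\ \longrightarrow\ y(x_1+x_2+x_3+x_4)^2 .$$
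Each polynomial is written on its own kernel lattice, which has rank $3$ modulo $q=x_1x_2x_3x_4y^2$.

## 6. Proof of Theorem C

**The fan.** Let $\psi$ be the piecewise linear function on the fan of $Y$ with $\psi(v_r)=\mathbf 1_{S_\infty}(r)$. It is non-negative and takes integer values on $N$. Since $\Lambda$ is ample,
$$\psi\Big(\sum_{r\in U}v_r\Big)\le\sum_{r\in U}\psi(v_r)$$
for any set $U$ of rays, with equality only if they lie in a common cone.

Applying this to $U=S_1\cup\dots\cup S_c$ shows that these rays span a cone $\kappa$ of the fan, and $\kappa=\psi^{-1}(0)$. Choose a maximal cone containing $\kappa$. Each nef $L_i$ has a monomial section that does not vanish at the corresponding fixed point. This monomial involves only variables in $S_\infty$. So amenable collections exist.

**Classes of degree one.** Let $d\in\sigma\cap\mathbb L$ satisfy $\Lambda\cdot d=1$. It gives a relation
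$$v_{r_0}+\sum_{r\in U}d_rv_r=0,\qquad r_0\in S_\infty,\quad U\subset S_1\cup\dots\cup S_c,\quad d_r\ge1 .$$
The $v_r$ with $r\in U$ are linearly independent, so $d$ spans an extremal ray of $\sigma$.

The vectors in this relation do not lie in a common cone. Hence $y=v_{r_0}+\sum_{r\in U}v_r$ has $\psi(y)<1$, and so $y\in\kappa$. But also $y=-\sum_{r\in U}(d_r-1)v_r\in-\kappa$. Therefore $y=0$ and every $d_r=1$.

Put $b_i=L_i\cdot d$ and $t=q^d$. The part of (12) on this ray is
$$\sum_{n\ge0}\frac{t^n}{n!}\prod_i\frac{(b_in)!}{(n!)^{b_i}}.\tag{13}$$
The factors with $b_i\le1$ equal $1$. For $b\ge2$, in terms of rising factorials,
$$\frac{(bn)!}{(n!)^b}=b^{bn}\prod_{l=1}^{b-1}\frac{(l/b)_n}{n!},$$
and $(l/b)_n/n!$ is the $n$th moment of the beta distribution with parameters $(l/b,\,1-l/b)$, which has support $[0,1]$.

Taking a product of independent variables, we see that (13) equals $\mathbb E\,e^{tZ}$ for a bounded random variable $Z$. If $d$ is linear, then $Z=1$. If $d$ is not linear, then $Z$ is non-constant and its support has minimum $0$. In both cases, $\mathbb EZ$ is the coefficient of $q^d$ in the constant term $\eta=[f]_\Omega$.

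**Comparison.** We use Givental's mirror theorem [Gi, Theorem 0.1]; see [CCGK, Corollary D.5] for its one-variable specialisation. For $Y$ a toric Fano manifold, $L_i$ nef and $\Lambda$ ample, it gives
$$\mathcal G_X:=1+\sum_{\Lambda\cdot d\ge2}\big\langle\tau_{\Lambda\cdot d-2}(\mathrm{pt})\big\rangle^X_{0,1,d}\,q^d=e^{-\eta}\,\Pi_f .\tag{14}$$
The brackets are the genus-zero one-point descendant invariants of $X$, the series $\Pi_f$ is (12), and $\eta$ is its part with $\Lambda\cdot d=1$. Since $\mathbb L=(\operatorname{Pic}X)^\vee$ and $\Lambda=-K_X$, the left side depends only on $X$.

Take two smooth presentations of $X$. Let $d\in\sigma\cap\mathbb L$ have degree one, and suppose it is not linear for the first presentation. Its ray is extremal, so the part of (14) on that ray is $\mathbb E\,e^{t(Z-\mathbb EZ)}$. The coefficient of $t^2$ is $\tfrac12\operatorname{Var}Z>0$.

By (14) for the second presentation, $\mathcal G_X$ is supported in $\sigma'$. So $d\in\sigma'$, and $d$ has a random variable $Z'$ for that presentation too. The bounded variables $Z-\mathbb EZ$ and $Z'-\mathbb EZ'$ have the same moments, hence the same distribution. Thus $Z'$ is non-constant, and $d$ is not linear for the second presentation. Comparing the minima of the supports gives $\mathbb EZ=\mathbb EZ'$.

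By symmetry, $\eta$ and $\eta'$ have the same terms coming from non-linear classes. Each linear class contributes $q^d$ with coefficient $1$. So $\eta=\eta'$ if and only if the linear classes agree. By (14), and because $\eta$ is the degree one part of $\Pi_f$, this holds if and only if $\Pi_f=\Pi_{f'}$. Theorem B now gives the first claim.

If the Fano index is at least $2$, no class has $\Lambda\cdot d=1$, so there are no linear classes. ∎

**Remark.** The condition on linear classes cannot be dropped. The surface $\mathbb F_1$ has no linear class when presented as a toric variety, and has one when presented as a $(1,1)$ divisor in $\mathbb P^1\times\mathbb P^2$. The two Laurent polynomials then have different constant terms. We do not decide whether $f-\eta$ and $f'-\eta'$ are always joined by mutations in such cases.
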